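\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prob}[theo]{Problem}

\newcommand{\eps}{{\varepsilon}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KG}{\mathrm{KG}}
\newcommand{\Inf}{\mathrm{Inf}}

\begin{document}

\title{Covering Kneser graphs by graphs of smaller\\
fractional chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that for fixed reals $\alpha>\beta \geq 2$ and all
$n \geq \alpha k$, in every cover of the edges of the Kneser graph
$\KG(n,k)$ by subgraphs of fractional chromatic number at most $\beta$,
some vertex lies in $\Omega(\log n)$ of the subgraphs. This is tight up
to the constant factor, and determines the order of magnitude in a
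problem of Gujgiczer, Marits and Ozeki. For covers by bipartite graphs
we obtain the explicit bound $\frac12 \log_2 (n-2k+1)-\frac12$, valid
for all $n \geq 2k$. Either result gives a negative answer to a
question of Goetze and Schwebler.
\end{abstract}

\section{Background and results}

Gujgiczer, Marits and Ozeki recently raised a problem about edge covers
of the Kneser graph $\KG(n,k)$, whose vertices are the $k$-subsets of
$[n]=\{1,\ldots,n\}$ and whose edges are the disjoint pairs. It can be
stated as follows.

\begin{prob}[\cite{GMO}, Section 6]
\label{q1}
Fix $\alpha>\beta \geq 2$. How many graphs of fractional chromatic
number at most $\beta$ are needed to cover the edges of
$\KG(\alpha k,k)$, as $k$ tends to infinity?
\end{prob}

The general bounds leave room for anything between a constant and
$O(\log k)$. We show that the answer is $\Theta(\log k)$ for all
$\alpha>\beta$, however close they are. This remains true if one counts
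only the graphs that contain a single vertex.

For a graph $G$ let $c_\beta(G)$ be the minimum number of subgraphs $H$
with $\chi_f(H) \leq \beta$ that cover the edges of $G$. Let
$\ell_\beta(G)$ be the least $r$ for which there is such a cover, of any
size, in which each vertex belongs to at most $r$ subgraphs. These are
the global and the local covering numbers in the terminology of
\cite{KU}. Recall that $\chi_f(H) \leq \beta$ if and only if there is a
random independent set of $H$ that contains each vertex of $H$ with
probability at least $1/\beta$. For every $\beta \geq 2$,
\begin{equation}
\label{e1}
\frac{\log \chi_f(G)}{\log \beta} \leq \ell_\beta(G) \leq c_\beta(G)
\leq \lceil \log_2 \chi(G) \rceil .
\end{equation}
For the first inequality, pick such a random set in each subgraph,
independently, and keep the vertices picked in all subgraphs containing
them. This is an independent set of $G$ that contains each vertex with
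probability at least $\beta^{-r}$. The last inequality holds since
$\lceil \log_2 \chi(G) \rceil$ bipartite graphs suffice \cite{HHM}. For
Kneser graphs the two ends of (\ref{e1}) can be far apart, as
$\chi_f(\KG(n,k))=n/k$, whereas $\chi(\KG(n,k))=n-2k+2$ by the theorem of
Lov\'asz \cite{Lo}.

\begin{theo}
\label{t1}
For all reals $\alpha>\beta \geq 2$ there is $c=c(\alpha,\beta)>0$ such
that for all positive integers $n,k$ with $n \geq \alpha k$,
$$
c \log n \leq \ell_\beta(\KG(n,k)) \leq c_\beta(\KG(n,k))
\leq \lceil \log_2 n \rceil .
$$
\end{theo}

The assumption $\alpha>\beta$ is needed, since for $n \leq \beta k$ one
graph is enough. The theorem has the following Ramsey-type consequence,
in which the number of colors is optimal up to the constant.

\begin{coro}
For all $\alpha>2$ and $\eps>0$ there is $c>0$ such that if
$n \geq \alpha k$, then every coloring of the edges of $\KG(n,k)$ by fewer
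than $c \log n$ colors has a color class of fractional chromatic number
larger than $\alpha-\eps$.
\end{coro}

For $\beta=2$ the covering graphs are the bipartite ones, and $c_2(G)$ is
exactly $\lceil \log_2 \chi(G) \rceil$. Goetze and Schwebler, who give a
logarithmic lower bound for $\ell_2$ in terms of $\chi_f$, ask if these
two parameters are tied in a similar way.

\begin{prob}[see \cite{GS}, Question 6.1]
\label{q2}
Is $\ell_2(G)$ bounded by a function of $\chi_f(G)$?
\end{prob}

They expect a negative answer and suggest Kneser graphs as candidates.
Theorem \ref{t1} confirms this, for every $\beta$. In the bipartite case
there is a much shorter argument, which applies to all Kneser graphs and
is tight up to a factor of about $2$.

\begin{theo}
\label{t2}
For all $n \geq 2k$,
$$
\ell_2(\KG(n,k)) \geq \frac12 \log_2 (n-2k+1)-\frac12 .
$$
\end{theo}

Thus $\ell_2$ is unbounded even on graphs with fractional chromatic
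number $2+o(1)$.

Theorem \ref{t2} is proved in Section \ref{s21} using the setting of
B\'ar\'any's proof \cite{Ba} of the theorem of Lov\'asz. Topological
bounds for related local parameters were obtained by Simonyi and Tardos
\cite{ST}. The proof of Theorem \ref{t1} occupies Sections \ref{s22} and
\ref{s23}. It combines the analytic approach to independent sets in
product graphs and Kneser graphs developed in \cite{DMR}, \cite{DFR},
\cite{DF} with Brouwer's fixed point theorem and an entropy argument.
Logarithms with no indicated base, including those in entropies, are
natural.

\section{Proofs}

\subsection{Bipartite covers}
\label{s21}

\noindent
{\bf Proof of Theorem \ref{t2}:}\,
Let $H_1,\ldots,H_m$ be bipartite subgraphs covering the edges, with each
vertex in at most $r$ of them. For a vertex $A$ put $\pi_A(i)=\pm 1$
according to the side of $H_i$ that contains $A$, and $\pi_A(i)=0$ if $A$
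is not in $H_i$. Define a vector $v_A$, with coordinates indexed by the
subsets $S$ of $[m]$, by $v_A(S)=\prod_{i \in S} \pi_A(i)$. Then
$v_A(\emptyset)=1$ and $\|v_A\|_1 \leq 2^r$. If $A$ and $B$ are disjoint,
then they lie on opposite sides of some $H_i$, and so
$$
\langle v_A,v_B \rangle=\prod_{i=1}^m (1+\pi_A(i)\pi_B(i))=0 .
$$

Put $d=n-2k$. By Gale's lemma (see \cite{Ba}) there are points
$y_1,\ldots,y_n$ on the sphere $S^d$ such that every open hemisphere
contains at least $k$ of them. For $x \in S^d$ let $a(x)$ be the convex
combination of the vectors $v_A$ with weights proportional to
$\prod_{j \in A} \max(0,\langle x,y_j \rangle)$. This is well defined and
continuous in $x$. Every set of positive weight for $x$ is disjoint from
every set of positive weight for $-x$, hence $a(x)$ and $a(-x)$ are
orthogonal. Each has a coordinate equal to $1$. The vector
$z(x)=a(x)-a(-x)$ therefore satisfies $\|z(x)\|_2^2 \geq 2$ and
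$\|z(x)\|_1 \leq 2^{r+1}$, which implies $\|z(x)\|_\infty \geq 2^{-r}$.

Put $s=2 \cdot 4^r$ and choose $0<t<2^{-r}$ with $2^{r+1}/t<s+1$. Replace
each coordinate $\xi$ of $z(x)$ by
$\mathrm{sign}(\xi)\max(0,|\xi|-t)$. The resulting vector has at least
one and at most $s$ nonzero coordinates. Multiply it by a fixed
Vandermonde matrix with $s$ rows, in which any $s$ or fewer columns are
linearly independent. This gives a continuous odd map from $S^d$ to
$\R^s$ with no zero. By the Borsuk--Ulam theorem $s \geq d+1$, which is
the required inequality. \hfill $\Box$

\subsection{Random pairs of disjoint sets}
\label{s22}

Given $\alpha>\beta \geq 2$, fix $p$ and $q$ with
$1/\alpha<q<p<1/\beta$ and put
$$
\rho=\frac{p}{1-p}<1, \qquad \gamma=\sqrt{q/p}<1, \qquad
\psi(t)=\max\big(0,(1+\rho)t^2-\rho t\big).
$$
On $[0,1]$ the function $\psi$ is convex, nondecreasing and
$3$-Lipschitz. It satisfies $\psi(1)=1$, and $\psi(t)>0$ for $t>p$. From
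now on the constants in the $O$-notation depend only on $\alpha$ and
$\beta$, and so does $c \in (0,1)$, whose value may change from one
estimate to the next.

We identify sets with their indicator vectors. Let $(X,Y)$ be the random
pair of disjoint subsets of $[n]$ in which each element, independently,
lies in $X$ with probability $p$, in $Y$ with probability $p$, and
otherwise in neither. Given $q_1,\ldots,q_n \in [0,q]$, obtain $A$ from
$X$ and $B$ from $Y$ by keeping each element $j$, independently, with
probability $q_j/p$. Thus the bits $A_j$ are independent with means
$q_j$. For a function $u$ on the subsets of $[n]$ put
$u^*(X)=\E[u(A) \mid X]$. Then
\begin{equation}
\label{e2}
\E\, u(A)u(B)=\E\, u^*(X)u^*(Y).
\end{equation}
In the three lemmas below we assume that all $q_j$ are positive.

Every function of $X$ is a multilinear polynomial
$f=\sum_S \hat f(S) \prod_{j \in S} x_j$ in the normalized variables
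$x_j=(X_j-p)/\sqrt{p(1-p)}$. The analogous variables $y_j$ for $Y$
satisfy $\E x_jy_j=-\rho$. For $S \subseteq [n]$ let $E_S$ be the operator
that averages over the bits $X_j$, $j \in S$, and let $X^S$ be obtained
from $X$ by resampling these bits. The influence of $j$ on $f$ is
$$
\Inf_j(f)=\|f-E_{\{j\}}f\|_2^2=\sum_{S \ni j} \hat f(S)^2 .
$$
Let $T_\sigma$ be the operator that multiplies $\hat f(S)$ by
$\sigma^{|S|}$. We need two standard inequalities, see \cite{OD},
Chapters 9--11.

\begin{itemize}
\item
(Hypercontractivity.) For each $\sigma \in (0,1)$ there is
$s=s(\sigma,p) \in (2,3]$ such that $\|T_\sigma h\|_s \leq \|h\|_2$ for
every multilinear polynomial $h$ in independent variables, each of which
is a standard Gaussian or is distributed as $x_1$. By duality,
$\|T_\sigma h\|_2 \leq \|h\|_{s/(s-1)}$ for every function $h$ of $X$.
\item
(Borell's reverse inequality \cite{Bo}.) Let $(Z_j,Z'_j)$, $j \leq m$, be
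independent pairs of jointly normal standard Gaussians with correlation
$-\rho$. Then all measurable $h,h':\R^m \to [0,1]$ satisfy
$\E\, h(Z)h'(Z') \geq (\E h(Z) \cdot \E h'(Z'))^{1/(1-\rho)}$.
\end{itemize}

\begin{lemma}
\label{l1}
(i) If $g$ has values in $[0,1]$ and $\E g(X)=t$, then
$$
\psi(t) \leq \E\, g(X)g(Y) \leq t^{1+c}.
$$
(ii) If $u$ has values in $[0,1]$ and $f=u^*$, then
$\sum_S \gamma^{-2|S|} \hat f(S)^2 \leq 1$. In particular,
$\sum_j \Inf_j(f)=O(1)$.
\end{lemma}

\noindent
{\bf Proof:}\,
(i) The expectation is nonnegative and equals
$\sum_S (-\rho)^{|S|} \hat g(S)^2$. The variance of $g$ is at most
$t-t^2$, so this is at least $t^2-\rho(t-t^2)$. It is at most
$\|T_{\sqrt \rho}\, g\|_2^2 \leq \|g\|_{s/(s-1)}^2 \leq t^{2(s-1)/s}$,
where $s=s(\sqrt \rho,p)>2$.

(ii) The conditional expectation of $(A_j-q_j)/\sqrt{q_j(1-q_j)}$ given
$X$ is $\gamma_j x_j$, where
$\gamma_j^2=\frac{q_j(1-p)}{p(1-q_j)} \leq \gamma^2$. Hence $\hat f(S)$ is
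$\prod_{j \in S} \gamma_j$ times the corresponding coefficient in the
orthonormal expansion of $u(A)$, and the first assertion follows from
Parseval's identity. The second holds as $|S|\gamma^{2|S|}=O(1)$.
\hfill $\Box$
\vspace{0.2cm}

For $J \subseteq [n]$ let $f_J=E_{[n] \setminus J}f$, and define
$$
Q_J(f)=\E \min \big(f_J(X),f_J(Y)\big).
$$
Note that $|Q_J(f)-Q_J(f')| \leq 2\|f-f'\|_1$. The next lemma is a variant
of results in \cite{DMR}, \cite{DFR}, with polynomial dependence between
the parameters as in \cite{DS}. We include the proof, which follows that
of the invariance principle of Mossel, O'Donnell and Oleszkiewicz
\cite{MOO}.

\begin{lemma}
\label{l2}
Let $f=u^*$, where $u$ has values in $[0,1]$, and suppose that
$\Inf_j(f) \leq \tau \leq 1$ for all $j \notin J$. Then
$$
\E\, f(X)f(Y) \geq Q_J(f)^{2/(1-\rho)}-O(\tau^c).
$$
\end{lemma}

\noindent
{\bf Proof:}\,
Replace the pairs $(x_j,y_j)$, $j \notin J$, one at a time, by
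independent pairs of standard Gaussians with correlation $-\rho$. Let
$(F,F')$ be the pair obtained from $(f(X),f(Y))$ at the end. We first show
that for every $O(1)$-Lipschitz function $\Psi:\R^2 \to \R$,
\begin{equation}
\label{e3}
|\E \Psi(f(X),f(Y))-\E \Psi(F,F')|=O(\tau^c).
\end{equation}
Put $s=s(\sqrt \gamma,p)$ and
$d_j=\sum_{S \ni j} \gamma^{-|S|} \hat f(S)^2$. Lemma \ref{l1}(ii) gives
$\sum_j d_j=O(1)$, and together with the Cauchy--Schwarz inequality it
gives $d_j \leq \sqrt \tau$ for $j \notin J$.

Convolving $\Psi$ with a smooth bump of width $\eps \leq 1$ changes it by
$O(\eps)$, and makes its second and third derivatives $O(\eps^{-2})$. The
remainder in its second order Taylor expansion with increment $h$ is then
$O(\eps^{-2}\min(|h|^2,|h|^3))=O(\eps^{-2}|h|^s)$. Just before the
replacement at $j$, the argument of $\Psi$ has the form
$(U+x_jD,U'+y_jD')$, where $(U,U',D,D')$ is independent of both the old
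and the new pair. By hypercontractivity $\|D\|_s^2$ and $\|D'\|_s^2$ are
at most $d_j$. The two pairs have the same first and second moments, so
expanding around $(U,U')$ shows that the replacement changes the
expectation by $O(\eps^{-2}d_j^{s/2})$. The total error is thus
$O(\eps+\eps^{-2}\tau^{(s-2)/4})$, and $\eps=\tau^{(s-2)/12}$ gives
(\ref{e3}).

Write $[\xi]$ for the point of the interval $[0,1]$ closest to the real
$\xi$. Applying (\ref{e3}) to $[\xi][\xi']$, to $|\xi-[\xi]|$ and to
$|\xi'-[\xi']|$ we get
$$
\E\, f(X)f(Y) \geq \E\, [F][F']-O(\tau^c), \qquad
\E|F-[F]|+\E|F'-[F']|=O(\tau^c).
$$
Condition on the pairs $(X_j,Y_j)$, $j \in J$. The conditional means of
$F$ and $F'$ are $f_J(X)$ and $f_J(Y)$. Hence the conditional means
$\mu,\mu'$ of $[F],[F']$ satisfy
$\E \min(\mu,\mu') \geq Q_J(f)-O(\tau^c)$. By the inequalities of Borell
and Jensen,
$$
\E\, [F][F'] \geq \E (\mu\mu')^{1/(1-\rho)}
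\geq \big(\E \min(\mu,\mu')\big)^{2/(1-\rho)},
$$
and the lemma follows. \hfill $\Box$
\vspace{0.2cm}

The last lemma says that the conditional law, given $X$, of a function of
$A$ of small entropy can be sensitive to only a few bits of $X$. As usual
$H$ and $I$ denote entropy and mutual information, $d_{TV}$ is the total
variation distance, and $X_{-j}$ consists of all bits of $X$ but $X_j$.

\begin{lemma}
\label{l3}
Let $W$ be a function of $A$, let $P_x$ be its conditional law given
$X=x$, and put $w_j=I(W;X_j \mid X_{-j})$. Then $\sum_j w_j=O(H(W))$, and
for every $S \subseteq [n]$,
$$
\E\, d_{TV}(P_X,P_{X^S}) \leq 2\Big(\sum_{j \in S} w_j\Big)^{1/2}.
$$
\end{lemma}

\noindent
{\bf Proof:}\,
Put $\delta_j=\frac{p-q_j}{1-q_j}$ and $\delta=\frac{p-q}{1-q}$, so that
$\delta_j \geq \delta>0$. We can generate $(A,X)$ by choosing first $A$
and then independent uniform $t_1,\ldots,t_n \in [0,1]$, putting $X_j=1$
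if $t_j>1-\delta_j$ and $X_j=A_j$ otherwise. Let $R_j(t)$ consist of all
$t_l$ with $l \neq j$ and all $A_l$ with $l \neq j$ and $t_l<t$. Exposing
the bits of $A$ in increasing order of the $t_j$, the chain rule gives
$$
H(W)=\sum_{j=1}^n \int_0^1 I(W;A_j \mid R_j(t))\,dt .
$$
The variable $R_j(t)$ is independent of $A_j$, and for $t>1-\delta$ it
determines $X_{-j}$. For such $t$, by the data processing inequality,
$$
I(W;A_j \mid R_j(t))=I(W,R_j(t);A_j) \geq I(W,X_{-j};A_j)
\geq I(W,X_{-j};X_j)=w_j .
$$
Therefore $\sum_j w_j \leq H(W)/\delta$.

As the bits of $X$ are independent,
$I(W;X_j \mid X_T)=I(W,X_T;X_j) \leq w_j$ for every set $T$ not containing
$j$. By the chain rule,
$I(W;X_S \mid X_{[n] \setminus S}) \leq \sum_{j \in S} w_j$. Let $\bar P$
be the conditional law of $W$ given $X_{[n] \setminus S}$. By Pinsker's
inequality, the expected distance of each of $P_X$ and $P_{X^S}$ from
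$\bar P$ is at most the square root of this sum. \hfill $\Box$

\subsection{General covers}
\label{s23}

The idea is to intersect random independent sets of the covering graphs,
and to show that if $r$ is small then the intersection contains many
edges. We choose the $q_j$ so that no coordinate is likely to be
influential for the intersection. After conditioning on a variable of
small entropy, each remaining influential coordinate affects essentially
only one of the independent sets. The lower bound in Lemma \ref{l1}(i)
can then be applied to each set separately, and it is positive because
$1/\beta>p$.
\vspace{0.2cm}

\noindent
{\bf Proof of Theorem \ref{t1}:}\,
The upper bounds are contained in (\ref{e1}). Let $H_1,\ldots,H_m$ be
subgraphs with $\chi_f(H_i) \leq \beta$ that cover the edges of
$\KG(n,k)$, with each vertex in at most $r$ of them. Clearly $r \geq 1$,
and $r \geq \log(n/k)/\log \beta$ by (\ref{e1}). It is therefore enough to
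prove that $r \geq c \log k$ for all large $k$. Put
$L=\lfloor k^{1/34} \rfloor$. We may assume that $r \leq L$.
\vspace{0.2cm}

\noindent
{\em Step 1: Choosing the distribution.}\,
For a set $A$ with $|A| \geq k$ let $A'$ consist of its $k$ smallest
elements. Let $V_i$ be the family of all such $A$ for which $A'$ is a
vertex of $H_i$. Given $(q_1,\ldots,q_n) \in [0,q]^n$, put
$v_i=\Pr[A \in V_i]$, so that $\sum_i v_i \leq r$.

Define independent random $\{0,1\}$-valued functions
$\phi_1,\ldots,\phi_m$ on the subsets of $[n]$ as follows. With
probability $\min(1,\max(0,Lv_i-1))$, choose a random independent set of
$H_i$ that contains each of its vertices with probability at least
$1/\beta$, and put $\phi_i(A)=0$ exactly when $A \in V_i$ and $A'$ is not
in this set. With the remaining probability let $\phi_i$ be identically
$1$. Put
$$
u=\prod_{i=1}^m \phi_i, \qquad f=u^* .
$$
We write $\E_\phi$ for the expectation over the choice of these
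functions.

The quantity $b_j=\E_\phi \Inf_j(f)$ is a continuous function of
$(q_1,\ldots,q_n)$, and it vanishes when $q_j=0$. By Brouwer's theorem,
the map of $[0,q]^n$ to itself given by
$$
q_j \mapsto \min\big(q,\max(0,q_j+L^{-33}-b_j)\big)
\qquad (1 \leq j \leq n)
$$
has a fixed point. We use this point for the rest of the proof. It
satisfies $q_j>0$ and
\begin{equation}
\label{e4}
\E_\phi \Inf_j(f) \leq L^{-33}
\end{equation}
for all $j$, with equality in (\ref{e4}) whenever $q_j<q$. By Lemma
\ref{l1}(ii) there are only $O(L^{33})=o(k)$ indices $j$ with $q_j<q$.
Hence $\E|A| \geq (q\alpha-o(1))k$, and since $q\alpha>1$, Chebyshev's
inequality gives $\Pr[|A|<k]=O(1/k)$.

If $|A|,|B| \geq k$, then $A'B'$ is an edge of some $H_i$. In this case
$A,B \in V_i$, and if $v_i \geq 2/L$ then $\phi_i(A)\phi_i(B)=0$. By
(\ref{e2}) and Lemma \ref{l1}(i), $\Pr[A,B \in V_i] \leq v_i^{1+c}$. Thus
for every outcome of the $\phi_i$,
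\begin{equation}
\label{e5}
\E\, f(X)f(Y)=\E\, u(A)u(B)
\leq O(1/k)+\sum_{i:\, v_i<2/L} v_i^{1+c}=O(rL^{-c}).
\end{equation}
The functions $\phi_i$ with $v_i \leq 1/L$ are identically $1$. Discard
them and denote the others by $\phi_1,\ldots,\phi_M$, where
$M \leq rL \leq L^2$.
\vspace{0.2cm}

\noindent
{\em Step 2: Making the bits $\phi_i(A)$ nearly independent.}\,
We use the conditioning argument of \cite{RT}, \cite{BH}. Let
$(\phi^t_1,\ldots,\phi^t_M)$, $t \geq 1$, be independent copies of
$(\phi_1,\ldots,\phi_M)$. Let $W_t$ be the function of $A$ that records
the set $\{i \leq M: A \in V_i\}$ and all the bits $\phi^l_i(A)$ with
$l \leq t$ and $i \leq M$. For fixed functions consider the entropy
$H(\phi_i(A) \mid X,W_t)$, and let $h_i(t) \in [0,1]$ be its average over
the choice of all the functions. The average of
\begin{equation}
\label{e6}
I\big(\phi_i(A);\phi_1(A),\ldots,\phi_{i-1}(A) \mid X,W_t\big)
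\end{equation}
does not change if $\phi_1,\ldots,\phi_{i-1}$ are replaced by
$\phi^{t+1}_1,\ldots,\phi^{t+1}_{i-1}$. It is therefore at most
$h_i(t)-h_i(t+1)$. Summing over $i$ and over $0 \leq t<L^4$, we find a
value $t<L^4$ and a choice of the functions $\phi^l_i$, $l \leq t$, for
which the sum over $i$ of (\ref{e6}) has $\E_\phi$-expectation at most
$M/L^4 \leq L^{-2}$. Fix these and put $W=W_t$. From now on $W$ is a
fixed function of $A$, and $H(W) \leq M(t+1) \leq L^6$.

Put $m_i(x,z)=\Pr[\phi_i(A)=1 \mid X=x,W=z]$. The sum over $i$ of
(\ref{e6}) is the expected relative entropy between the joint law of the
bits $\phi_i(A)$ given $(X,W)$ and the product of its marginals. By
Pinsker's inequality, the function
$f^0(X)=\E[\prod_i m_i(X,W) \mid X]$ satisfies
\begin{equation}
\label{e7}
\E_\phi \|f-f^0\|_1 \leq 1/L .
\end{equation}

Let $P_x$ be the law of $W$ given $X=x$. We couple these laws by
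correlated sampling \cite{KT}, \cite{Ho}. Let $\zeta$ be an infinite
sequence of independent uniform pairs $(z,\xi)$, with $z$ in the range of
$W$ and $\xi \in [0,1]$, independent of everything else. Let $z(x,\zeta)$
be the first entry of the first pair with $\xi<P_x(z)$. Then $z(x,\zeta)$
has law $P_x$, and
$\Pr[z(x,\zeta) \neq z(x',\zeta)] \leq 2d_{TV}(P_x,P_{x'})$. Define
$$
g_i(x,\zeta)=m_i(x,z(x,\zeta)) \in [0,1].
$$
The random function $g_i$ is determined by $\phi_i$ alone, and
$f^0=\E_\zeta \prod_i g_i$. Norms and inner products of such functions
are taken over both $X$ and $\zeta$. For every $A$ we have
$\E_\phi \phi_i(A) \geq 1/\beta$, and $\phi_i(A)=1$ unless $A \in V_i$.
Since $W$ records the at most $r$ indices $i$ with $A \in V_i$, it follows
that at every point $(x,\zeta)$,
\begin{equation}
\label{e8}
\prod_{i=1}^M \psi(\E_\phi\, g_i) \geq \psi(1/\beta)^r .
\end{equation}

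Let $w_{i1},\ldots,w_{in}$ be the weights supplied by Lemma \ref{l3} for
the function $(W,\phi_i(A))$ of $A$. They are determined by $\phi_i$, and
$\sum_j w_{ij}=O(L^6)$. We claim that for every $S \subseteq [n]$,
\begin{equation}
\label{e9}
\|g_i-E_Sg_i\|_1 \leq \E\, |g_i(X,\zeta)-g_i(X^S,\zeta)|
\leq 12\Big(\sum_{j \in S} w_{ij}\Big)^{1/2}.
\end{equation}
The first inequality follows from convexity. For the second, fix $x,x'$
and let $d$ be the total variation distance between the laws of
$(W,\phi_i(A))$ given $X=x$ and given $X=x'$. For $z$ in the support of
both $P_x$ and $P_{x'}$,
\begin{align*}
P_x(z)\,|m_i(x,z)-m_i(x',z)| \leq{}&
|P_x(z)m_i(x,z)-P_{x'}(z)m_i(x',z)| \\
&+|P_x(z)-P_{x'}(z)|,
\end{align*}
and the sum of the right hand sides is at most $4d$. The event
$z(x,\zeta) \neq z(x',\zeta)$ has probability at most $2d$. Hence
$\E_\zeta |g_i(x,\zeta)-g_i(x',\zeta)| \leq 6d$, and Lemma \ref{l3} gives
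(\ref{e9}).
\vspace{0.2cm}

\noindent
{\em Step 3: The influential coordinates.}\,
Define
$$
K_i=\{j: w_{ij} \geq L^{-6}\}, \qquad
K=\Big\{j: \sum_{i=1}^M \Pr[j \in K_i] \geq L^{-18}\Big\},
$$
and put $J_i=K_i \setminus K$ and $J=\bigcup_i J_i$. The random set $J_i$
is determined by $\phi_i$, while $K$ is not random. We have
$|K_i|=O(L^{12})$, and therefore
$|K|=O(M L^{12} L^{18})=O(L^{32})$. For every $j$,
\begin{equation}
\label{e10}
\sum_{i=1}^M \Pr[j \in J_i] \leq L^{-18}.
\end{equation}

If $j$ lies in none of the sets $K_i$, then (\ref{e9}) with $S=\{j\}$
gives
$$
\E\,|f^0(X)-f^0(X^{\{j\}})| \leq 12ML^{-3} \leq 12/L,
$$
and so
$\Inf_j(f) \leq \|f-E_{\{j\}}f\|_1 \leq 2\|f-f^0\|_1+12/L$. Any other
$j \notin J$ lies in $K$. By (\ref{e4}) and (\ref{e7}),
\begin{equation}
\label{e11}
\E_\phi \max_{j \notin J} \Inf_j(f) \leq 14/L+|K|L^{-33}=O(1/L).
\end{equation}

We next record three consequences of (\ref{e10}) and the independence of
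the $\phi_i$. First, the sets $J_i$ are pairwise disjoint except with
probability at most
\begin{equation}
\label{e12}
L^{-18} \sum_i \E_\phi |J_i|=O(L^{-4}).
\end{equation}
Second, put $J_{-i}=\bigcup_{l \neq i} J_l$ and
$\tilde g_i=E_{J_{-i}}g_i$. The set $J_{-i}$ is independent of $\phi_i$,
so the expectation of $\sum_{j \in J_{-i}} w_{ij}$ is
$O(L^{-18}L^6)=O(L^{-12})$. By (\ref{e9}),
\begin{equation}
\label{e13}
\E_\phi \|g_i-\tilde g_i\|_1=O(L^{-6}).
\end{equation}
Third, put $\bar g_i=E_{J_i}g_i$, which is determined by $\phi_i$. Let
$(g_i',J_i')$ be an independent copy of $(g_i,J_i)$. The operators $E_S$
are commuting orthogonal projections, and hence
$$
\langle (1-E_{J_i})g_i,(1-E_{J_i'})g_i' \rangle
=\langle (1-E_{J_i'})g_i,(1-E_{J_i})g_i' \rangle
\leq \|g_i-E_{J_i'}g_i\|_1 .
$$
The expectation of the left hand side is
$\|\E_\phi\, g_i-\E_\phi\, \bar g_i\|_2^2$. That of the right hand side is
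$O(L^{-6})$, by the argument giving (\ref{e13}). Thus
\begin{equation}
\label{e14}
\|\E_\phi\, g_i-\E_\phi\, \bar g_i\|_1=O(L^{-3}).
\end{equation}
\vspace{0.1cm}

\noindent
{\em Step 4: Counting edges.}\,
Put $\tilde f=\E_\zeta \prod_i \tilde g_i$. By (\ref{e7}) and (\ref{e13}),
$\E_\phi \|f-\tilde f\|_1=O(1/L)$. Consider an outcome of the $\phi_i$ for
which the sets $J_i$ are pairwise disjoint. Let $a_i$ and $a'_i$ be the
restrictions of $X$ and of $Y$ to $J_i$, and let $\omega$ be an
independent copy of the restriction of $X$ to $[n] \setminus J$. Among
the coordinates in $J$, the function $\tilde g_i$ depends only on those
in $J_i$. All its values are in $[0,1]$, and so
$$
\min\big(\tilde f_J(X),\tilde f_J(Y)\big) \geq
\E_{\omega,\zeta} \prod_{i=1}^M
\tilde g_i(a_i,\omega,\zeta)\, \tilde g_i(a'_i,\omega,\zeta).
$$
The pairs $(a_i,a'_i)$ are independent. For fixed $\omega$ and $\zeta$ we
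can therefore apply Lemma \ref{l1}(i) to each factor, and get
$$
Q_J(\tilde f) \geq \E_{X,\zeta} \prod_{i=1}^M \psi(E_{J_i}\tilde g_i)
\geq \E_{X,\zeta} \prod_{i=1}^M \psi(\bar g_i)
-3\sum_{i=1}^M \|g_i-\tilde g_i\|_1 .
$$
Now average over the $\phi_i$, using (\ref{e12}) and (\ref{e13}). The
functions $\bar g_i$ are independent and $\psi$ is convex, hence
\begin{align*}
\E_\phi\, Q_J(f)
&\geq \E_{X,\zeta} \prod_{i=1}^M \E_\phi\, \psi(\bar g_i)-O(1/L) \\
&\geq \E_{X,\zeta} \prod_{i=1}^M \psi(\E_\phi\, \bar g_i)-O(1/L)
\geq \psi(1/\beta)^r-O(1/L),
\end{align*}
where the last inequality follows from (\ref{e14}) and (\ref{e8}).

Finally, apply Lemma \ref{l2} for each outcome of the $\phi_i$, with
$\tau=\max_{j \notin J} \Inf_j(f)$, and average. By (\ref{e5}),
(\ref{e11}) and Jensen's inequality,
$$
\big(\E_\phi\, Q_J(f)\big)^{2/(1-\rho)}=O(rL^{-c}).
$$
Together with the previous estimate this gives
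$\psi(1/\beta)^r=O(rL^{-c})$. Since $\psi(1/\beta)$ is a positive
constant, $r=\Omega(\log L)=\Omega(\log k)$, as needed. \hfill $\Box$

\section{Remarks}

\begin{itemize}
\item
Neither theorem follows from the values of $\chi$ and $\chi_f$ alone.
Consider the shift graph of Erd\H{o}s and Hajnal \cite{EH}, whose
vertices are the pairs $(a,b)$ with $1 \leq a<b \leq m$, and in which
$(a,b)$ is joined to $(b,c)$. Its chromatic number tends to infinity with
$m$. Grouping the edges by their middle element shows that
$\ell_2 \leq 2$, and hence $\chi_f \leq 4$. The disjoint union of this
graph with $K_5$ has $\chi_f=5$ and unbounded chromatic number, but
$c_4=2$.
\item
The constant $c(\alpha,\beta)$ given by the proof of Theorem \ref{t1} is
small, and we have not determined the best one. Writing the colors of an
optimal vertex coloring in base $\lfloor \beta \rfloor$ gives
$c_\beta(G) \leq \lceil \log \chi(G)/\log \lfloor \beta \rfloor \rceil$.
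It would be interesting to decide if this is asymptotically tight for
$\KG(\alpha k,k)$ when $\alpha>\beta>2$, and if the leading constant
$1/2$ in Theorem \ref{t2} can be replaced by $1$.
\end{itemize}

\end{document}
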